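\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title{\bf Sharp bounds on the tight-binding approximation for bounded
solutions of the Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pelinovsky and Schneider justified the discrete nonlinear Schr\"odinger
equation as a model for the Gross--Pitaevskii equation with high periodic
walls. They obtained an error $O(\mu^{3/2})$ for data in $l^1$ on times
$O(1/\mu)$, where $\mu$ is the tunneling parameter. We extend the
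approximation to all bounded data. For data in $l^p$, $1\le p\le\infty$, the
error has exponent $\min\{3/2,\,1+3/p\}$, and this exponent is optimal for
every $p$. The Wannier amplitudes are always accurate to order $\mu^{3/2}$.
While the lattice solution stays bounded, the approximation holds up to times
of order $\mu^{-1}|\log\mu|$, which is also optimal. Solutions of finite mass
stay near their spectral band up to times $\mu^{-2}$, with a logarithmic loss
for resonant bands.
\end{abstract}

\section{Introduction}

The subject of this paper is the Gross--Pitaevskii (GP) equation
\begin{equation}\label{GP}
i\phi_t=-\phi_{xx}+V(x)\phi+\sigma|\phi|^2\phi,\qquad x\in\R,\quad\sigma=\pm1,
\end{equation}
where $V$ is $2\pi$-periodic and consists of high walls separated by wells:
\begin{equation}\label{V}
V(x)=\begin{cases}\varepsilon^{-2},&0<x<a,\\ 0,&a<x<2\pi.\end{cases}
\end{equation}
Here $a\in(0,2\pi)$ is fixed and $\varepsilon>0$ is small. We write
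$b=2\pi-a$ and $\mu=\varepsilon e^{-a/\varepsilon}$. Each fixed spectral band
of $L=-\partial_x^2+V$ has width of order $\mu$. Let $\omega$ be the mean
energy of such a band and $w_n$ its Wannier functions. The tight-binding
approximation \cite{AKKS} predicts solutions
\begin{equation}\label{TB}
\phi(x,t)\approx\mu^{1/2}e^{-i\omega t}\sum_{n\in\Z}A_n(T)w_n(x),\qquad T=\mu t,
\end{equation}
whose amplitudes obey the discrete nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{DNLS}
i\dot A_n=\alpha(A_{n+1}+A_{n-1})+\sigma\beta|A_n|^2A_n .
\end{equation}

Pelinovsky and Schneider \cite{PS}, building on the stationary theory in
\cite{PSM}, proved that if $A\in l^1(\Z)$, then the error in (\ref{TB}) is
$O(\mu^{3/2})$ for $0\le t\le T_0/\mu$. Their error is measured in the energy
space $\cH^1$, with
\[
\|u\|_{\cH^1}^2=\int_\R\big(|u'|^2+(1+V)|u|^2\big)\,dx .
\]
Summability of $A$ excludes plane waves, dark solitons, and periodic,
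quasi-periodic or bounded random states. We remove this hypothesis and
determine how the error depends on the decay of $A$. The results are as
follows.
\begin{itemize}
\item For $A(0)\in l^p$, $1\le p\le\infty$, the error in the uniformly local
energy norm is $O(\mu^{\gamma(p)})$, where $\gamma(p)=\min\{3/2,1+3/p\}$. The
exponent is optimal for each $p$. Thus the rate of \cite{PS} persists exactly
when $p\le6$.
\item The loss for $p>6$ is caused by radiation in high bands. The Wannier
amplitudes have error $O(\mu^{3/2})$ for all bounded data. So does $\phi$
itself, after one explicit correction of its initial value.
\item At the price of a factor $e^{CT}$, the bounds hold up to
$t=c\mu^{-1}|\log\mu|$ while $A$ stays bounded. This time scale is optimal,
even in $l^1$. For finite mass, only instability of the lattice solution can
prevent a longer approximation.
\end{itemize}

The other time-dependent justifications known to us concern solutions of
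finite mass. Sacchetti \cite{Sa} treats $L^2$ data in the first band of a
smooth periodic potential on the tunneling time scale, and two-dimensional
lattices are studied in \cite{ACZ}. For the lowest levels of a trapping
potential with finitely many wells, Bambusi and Sacchetti \cite{BS} construct
an almost invariant manifold. They control solutions up to the analogue of the
time $\mu^{-2}$, and for exponentially long times if the data are
exponentially close to that manifold. Our Theorem \ref{thm-long} carries the
first of these conclusions over to the infinite lattice and to excited bands,
where the energy is indefinite.

Without decay, even existence is an issue, because the Schr\"odinger group is
unbounded on uniformly local Sobolev spaces. For the equation without a
potential, see Dodson, Soffer and Spencer \cite{DSS}, Zhao \cite{Zh} and Klaus
\cite{Kl}. We need a theory for a discontinuous potential of size
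$\varepsilon^{-2}$ that is uniform on times $1/\mu$. We build it on a space in
which the scale of localization grows with the frequency. This principle also
underlies \cite{Zh}; here it is realized as a sum of two Hilbert spaces, so
that no frequency decomposition is needed. Our lower bound uses the focusing
of bounded data by a factor $t^{1/2}$, which is described for the free
equation in \cite{DSS}. Higher-order approximations \cite{KSM} and the
extension of Gronwall estimates to logarithmic times \cite{LR} are standard
devices.

Section 2 develops the Wannier decomposition and ends with the statements of
the three theorems. They are proved in Sections 3, 4 and 5, respectively.

\section{Wannier function decomposition}

Fix a band index $l\in\mathbb N$. Positive constants $c,C$ may depend on $a$,
$l$ and the parameters $p,M$ below, but never on $\varepsilon$, which is always
taken small enough. We write $\langle f,g\rangle=\int f\bar g\,dx$.

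Let $x_*=a+b/(2l)$ and $I_n=[x_*+2\pi(n-1),\,x_*+2\pi n]$. Each cell $I_n$
consists of a wall between two pieces of wells of fixed positive lengths. Put
\[
|u|_{0,n}=\|u\|_{L^2(I_n)},\qquad
|u|_{1,n}^2=\int_{I_n}\big(|u'|^2+(1+V)|u|^2\big)dx,\qquad
|u|_{2,n}=|u|_{0,n}+|Lu|_{0,n}.
\]
Let $\cH^j_q$ be the space of $u\in H^j_{\rm loc}(\R)$ with
$(|u|_{j,n})_n\in l^q(\Z)$, normed accordingly. Then $\cH^1_2=\cH^1$, and
$\cH^1_\infty$ is the uniformly local energy space.

\begin{lemma}\label{lem-cell}
We have
\begin{gather}
\sup_{I_n}\big(|u|+|u'|+V^{1/2}|u|\big)\le C|u|_{2,n},\label{cell}\\
|uv|_{1,n}\le C|u|_{1,n}|v|_{1,n},\qquad
|uv|_{2,n}\le C\big(|u|_{2,n}|v|_{1,n}+|u|_{1,n}|v|_{2,n}\big).\label{prod}
\end{gather}
In particular, $|u|_{1,n}\le C|u|_{2,n}$.
\end{lemma}

\begin{proof}
In the wells $u''=-Lu$, so (\ref{cell}) holds there, up to the edges of the
wall. On the wall, let $u_0$ be the convolution of
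$\frac\varepsilon2e^{-|x|/\varepsilon}$ with the restriction of $Lu$ to the
wall. Then $\varepsilon^{-1}|u_0|+|u_0'|\le C|Lu|_{0,n}$, and
$u-u_0=c_1e^{-d/\varepsilon}+c_2e^{-(a-d)/\varepsilon}$, where $d$ is the
distance to the left edge. The bounds on $u'$ at the two edges give
$|c_1|+|c_2|\le C\varepsilon|u|_{2,n}$. This proves (\ref{cell}). The product
estimates follow from Sobolev's inequality, (\ref{cell}) and the identity
$L(uv)=uLv+vLu-2u'v'-Vuv$.
\end{proof}

Let $\omega_l(k)$ and $u_l(x;k)$, $k\in\R/\Z$, be the band function and the
Bloch function. With $z=e^{2\pi ik}$, we normalize them by
$u_l(x+2\pi;k)=zu_l(x;k)$, $\|u_l\|_{L^2(I_0)}=1$ and $u_l(x_*;k)>0$. We will
see that the last condition can be met. Expand
\[
\omega_l(k)=\sum_n\hat\omega_{l,n}z^n,\qquad u_l(x;k)=\sum_nw_n(x)z^n .
\]
The Wannier functions $w_n=w_0(\cdot-2\pi n)$ are real, form an orthonormal
basis of the spectral subspace of the band, and satisfy
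$Lw_n=\sum_m\hat\omega_{l,m}w_{n+m}$. As in \cite{PS}, we set
\[
\omega=\hat\omega_{l,0},\qquad\alpha=\hat\omega_{l,1}/\mu,\qquad\beta=\|w_0\|_{L^4}^4 .
\]
The next two propositions are versions of estimates in \cite{PSM,PS}. We prove
them because we need uniformity in $n$ and the values of $w_0$ at the edges of
the walls.

\begin{proposition}\label{prop-band}
The $l$-th band is at distance at least $c$ from the rest of the spectrum, and
$|\hat\omega_{l,n}|\le C(C\mu)^{|n|}$. Moreover,
$\alpha\to(-1)^l4\pi^2l^2/b^3$ as $\varepsilon\to0$, and
\begin{equation}\label{levels}
\hat\omega_{l,0}=\frac{\pi^2l^2}{(b+2\varepsilon)^2}
-\frac{2\pi^4l^4}{3b^5}\,\varepsilon^3+O(\varepsilon^4).
\end{equation}
\end{proposition}

\begin{proof}
With $\nu^2=\lambda$ and $\kappa^2=\varepsilon^{-2}-\lambda$, the trace of the
monodromy matrix of $Lu=\lambda u$ is
\[
\Delta(\lambda)=2\cosh(\kappa a)\cos(\nu b)
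+\Big(\frac\kappa\nu-\frac\nu\kappa\Big)\sinh(\kappa a)\sin(\nu b).
\]
Since $\kappa a=a/\varepsilon+O(\varepsilon)$, we have
$\mu\Delta(\lambda)\to\sin(\nu b)/(2\nu)$ locally uniformly in $\mathbb C$. The
limit has only the simple zeros $\lambda_m=(\pi m/b)^2$, $m\ge1$. The spectrum
is $\{\lambda\in\R:|\Delta(\lambda)|\le2\}$, so the $m$-th band shrinks to
$\lambda_m$.

By Rouch\'e's theorem, $\mu\Delta$ has near $\lambda_l$ an inverse
$\Lambda(s)$ that is analytic and bounded in a disc $|s|<s_0$, uniformly in
$\varepsilon$. Then
\[
\omega_l(k)=\Lambda(s),\qquad s=\mu(z+z^{-1}).
\]
The Taylor series of $\Lambda$ gives the bound on $\hat\omega_{l,n}$, as well
as $\hat\omega_{l,0}=\Lambda(0)+O(\mu^2)$ and $\alpha=\Lambda'(0)+O(\mu^2)$.
Here $\Lambda'(0)\to(-1)^l4\lambda_l/b$. Up to an exponentially small error,
the equation $\Delta=0$ near $\lambda_l$ reads
$\nu b+2\arcsin(\varepsilon\nu)=\pi l$. Expanding it yields (\ref{levels}).
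\end{proof}

\begin{proposition}\label{prop-wannier}
The Wannier functions have the following properties.
\begin{itemize}
\item[(i)] $\sum_n(1+|n|)\,|L^jw_0|_{2,n}\le C$ for $j=0,1,2$.
\item[(ii)] $\sum_n|w_n(x)|\le C$ and
$\sum_{n\ne n'}|w_n(x)w_{n'}(x)|\le C\mu$ for all $x$.
\item[(iii)] $w_0\to(2/b)^{1/2}\sin(\pi l(x-a)/b)\,\mathbf 1_{[a,2\pi]}$ in
$L^1\cap L^\infty$. In particular, $\beta\to3/(2b)$.
\item[(iv)] $|w_0(2\pi)|\ge c\varepsilon$. The sum of $|w_0|$ over the jump
points of $V$ other than $a$ and $2\pi$ is $O(\mu)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\lambda$ lie in a small fixed complex disc around $\lambda_l$. On $I_1$,
solve $Ly=\lambda y$ with $y=0$ and $y'=-1$ at the right end. Then
$y_0=y(2\pi+a)=\nu^{-1}\sin(\nu b/2l)$ is bounded away from zero. On the wall,
$y=y_0\cosh\kappa d+O(\varepsilon)\sinh\kappa d$ with $d=2\pi+a-x$. Hence
\[
\mu y(2\pi)=\tfrac12\varepsilon y_0+O(\varepsilon^2),\qquad
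\mu y(x)=\frac{y_0}{2\nu}\sin\nu(2\pi-x)+O(\varepsilon)\quad\text{on }[x_*,2\pi],
\]
and $|\mu y(x_*)|\ge c$. Put $h=y/y(x_*)$ on $I_1$. Define $h$ on $I_0$ in the
same way, starting from the left end, and let $h=0$ elsewhere.

The function $h$ is analytic in $\lambda$, and $|h(2\pi)|\ge c\varepsilon$. It
is $O(1)$ on the well $[a,2\pi]$, it is $O(\varepsilon e^{-d/\varepsilon})$ at
distance $d$ from this well inside the two adjacent walls, and it is $O(\mu)$
beyond them. Consequently,
\begin{equation}\label{hh}
|h(x)h(x-2\pi)|\le C\mu .
\end{equation}

Now take $\lambda=\Lambda(s)$. As $y(x_*)\neq0$, a solution on a cell is
determined by its two end values. So the Bloch function does not vanish at
$x_*$, and it is a multiple of $\sum_nz^nh(x-2\pi n)$. The squared norm of this
sum over a cell is
\[
N(s)=\int h^2\,dx+\frac s\mu\int h(x)h(x-2\pi)\,dx .
\]
By (\ref{hh}), $N$ is analytic and bounded in a fixed disc, and $N(0)\to b/2$.
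On a smaller fixed disc we therefore have
$N^{-1/2}h=\sum_{j\ge0}H_j(x)s^j$, where $H_j$ is supported in $I_0\cup I_1$
and $\|H_j\|_{L^\infty}\le C^{j+1}$. Thus
\[
u_l(x;k)=\sum_{n}\sum_{j\ge0}\mu^jz^n(z+z^{-1})^jH_j(x-2\pi n).
\]
Only terms with $j\ge|n|$ contribute to the coefficient of $z^0$, so
\[
\|w_0-H_0\|_{L^\infty(I_n)}\le C(C\mu)^{\max\{1,|n|-1\}} .
\]
Together with the properties of $h$, this gives (ii)--(iv). It also gives (i),
because $Lw_0=\sum_m\hat\omega_{l,m}w_m$.
\end{proof}

We use the notation
\[
WA=\sum_nA_nw_n,\qquad(W^*f)_n=\langle f,w_n\rangle,\qquad\Pi=WW^*,\qquad
(DA)_n=A_{n+1}+A_{n-1},
\]
\[
\cL=L-\omega,\qquad G=\cL^{-1}(1-\Pi),\qquad\cN(u)=\sigma|u|^2u .
\]
The derivative $\cN'(v)h=\sigma(2|v|^2h+v^2\bar h)$ is real-linear in $h$.

\begin{lemma}\label{lem-ops}
For $1\le q\le\infty$, the operators $W:l^q\to\cH^2_q$, $W^*:\cH^0_q\to l^q$
and $G:\cH^0_q\to\cH^2_q$ are bounded uniformly in $\varepsilon$. Moreover,
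\begin{equation}\label{ident}
\cL W=\mu W(\alpha D+\mu\mathcal R),\qquad
W^*\cN(WA)=\sigma\beta|A|^2A+\mu\mathcal K(A),
\end{equation}
where $\mathcal R$ is a uniformly bounded convolution operator and
$\mathcal K$ is a uniformly bounded cubic map on $l^q$. Finally,
\begin{equation}\label{diag}
\Big\|\cN(WA)-\sigma\sum_n|A_n|^2A_nw_n^3\Big\|_{L^\infty}\le C\mu\|A\|_{l^\infty}^3 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $W$, $W^*$ and $\mathcal R$ follow from the two propositions and
Young's inequality. Proposition \ref{prop-wannier}(ii) gives (\ref{diag}). By
periodicity it also gives
$\sum_{(n_1,n_2,n_3)\ne0}\int|w_0w_{n_1}w_{n_2}w_{n_3}|\,dx\le C\mu$, which
bounds $\mathcal K$.

For $G$ we use the argument of Combes and Thomas \cite{CT}. We have
\[
G=\frac1{2\pi i}\oint(L-\lambda)^{-1}\frac{d\lambda}{\lambda-\omega}
\]
over a small circle of fixed radius around $\omega$. On this circle,
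$(L-\lambda)^{-1}:L^2\to\cH^1$ is uniformly bounded. Since
$e^{\eta x}Le^{-\eta x}=L+2\eta\partial_x-\eta^2$, the conjugated resolvent
remains bounded for small fixed $|\eta|$. Hence
$|G(\mathbf 1_{I_m}f)|_{0,n}\le Ce^{-c|n-m|}|f|_{0,m}$. Young's inequality and
$\cL G=1-\Pi$ complete the proof.
\end{proof}

The DNLS equation is locally well-posed in $l^p$, and
$\frac d{dT}|A_n|\le|\alpha|(|A_{n+1}|+|A_{n-1}|)$. Its solutions are therefore
global, with $\|A(T)\|_{l^p}\le e^{2|\alpha|T}\|A(0)\|_{l^p}$. The $l^2$ norm
is conserved. All growth in our estimates is measured by
\[
\Gamma(T)=\int_0^T\big(1+\|A(S)\|_{l^\infty}^2\big)\,dS .
\]

The substitution $\phi=\mu^{1/2}e^{-i\omega t}u$ turns (\ref{GP}) into
\begin{equation}\label{GPu}
iu_t=\cL u+\mu\cN(u).
\end{equation}
We approximate $u$ by $U=U_0+\mu U_1+\mu^2U_2$, a function of $T=\mu t$, where
\[
U_0=WA,\qquad Z=-G\cN(U_0),\qquad U_1=WB+Z,\qquad
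U_2=G\big(i\dot Z-\cN'(U_0)U_1\big),
\]
and $B$ solves the real-linear equation
\begin{equation}\label{B}
i\dot B=\alpha DB+W^*\cN'(U_0)(WB+Z)+\mathcal RA+\mathcal K(A),\qquad B(0)=0 .
\end{equation}

\begin{lemma}\label{lem-res}
Let $\|A(0)\|_{l^q}\le M$ with $q=2$ or $q=\infty$, and let
$\Res=-iU_t+\cL U+\mu\cN(U)$. Then
\[
\|U_1\|_{\cH^2_q}+\|U_2\|_{\cH^2_q}\le Ce^{C\Gamma(T)},\qquad
\|\Res\|_{\cH^2_q}\le C\mu^3e^{C\Gamma(T)} .
\]
\end{lemma}

\begin{proof}
We have $\cL Z=-(1-\Pi)\cN(U_0)$ and
$\cL U_2=i\dot Z-(1-\Pi)\cN'(U_0)U_1$. By (\ref{DNLS}), (\ref{ident}) and
(\ref{B}), the terms of orders $\mu$ and $\mu^2$ cancel, leaving
\[
\Res=\mu^3W\mathcal RB-i\mu^3\dot U_2
+\mu\big[\cN(U)-\cN(U_0)-\mu\cN'(U_0)U_1\big].
\]
The linear part of (\ref{B}) has norm at most $C\dot\Gamma$ on $l^q$. By
Gronwall's inequality, $\|A\|_{l^q}+\|B\|_{l^q}\le Ce^{C\Gamma}$. By Lemmas
\ref{lem-cell} and \ref{lem-ops}, the functions $U_j$ and $\dot U_j$ are
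uniformly bounded polynomial maps of $(A,B)$ from $l^q\times l^q$ to the
algebra $\cH^2_q$. The estimates follow.
\end{proof}

By a \emph{solution} of (\ref{GP}) on $[0,t_*]$ we mean a distributional
solution that is bounded in $\cH^1_\infty$ and continuous in $H^1_{\rm loc}$.
The initial data will satisfy
\begin{equation}\label{data}
\|A(0)\|_{l^p}\le M,\qquad
\|\phi(0)-\mu^{1/2}WA(0)\|_{\cH^1}\le M\mu^{3/2}.
\end{equation}
The error of the approximation is
\[
\mathcal E(t)=e^{i\omega t}\phi(t)-\mu^{1/2}WA(\mu t).
\]
(The phase factor occurs in the ansatz of \cite{PS} and is to be understood in
the final estimate there.) Our main result is the following.

\begin{theorem}\label{thm-main}
Fix $l\in\mathbb N$, $p\in[1,\infty]$ and $M>0$. There are
$\varepsilon_0,c,C>0$ with the following property. Let
$0<\varepsilon<\varepsilon_0$, assume (\ref{data}), and let
$\Gamma(T_*)\le c|\log\mu|$. Then (\ref{GP}) has a unique solution on
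$[0,T_*/\mu]$, and on this interval the following statements hold.
\begin{itemize}
\item[(a)] With $\gamma(p)=\min\{3/2,\,1+3/p\}$,
\begin{equation}\label{main}
\|\mathcal E(t)\|_{\cH^1_\infty}\le C\mu^{\gamma(p)}e^{C\Gamma(\mu t)}.
\end{equation}
If $p\le2$, the same bound holds in $\cH^1$.
\item[(b)] For every $p$,
$\ \sup_n|\langle\mathcal E(t),w_n\rangle|\le C\mu^{3/2}e^{C\Gamma(\mu t)}$.
\item[(c)] Suppose that the second condition in (\ref{data}) is replaced by
\[
\|\phi(0)-\mu^{1/2}WA(0)+\mu^{3/2}G\cN(WA(0))\|_{\cH^1}\le M\mu^{3/2}.
\]
Then the conclusions hold with $3/2$ in place of $\gamma(p)$.
\end{itemize}
\end{theorem}

\begin{remark}
Every fixed $T_*$ is admissible for small $\varepsilon$, so the case $p=1$
contains the bound of \cite{PS}. We choose $c$ so small that the right side of
(\ref{main}) is $O(\mu^{3/4})$, which is small compared with the amplitude
$\mu^{1/2}$. If $A$ stays bounded, then $\Gamma(T)\le CT$ and $T_*$ may be of
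order $|\log\mu|$. This is automatic for $p\le2$. For arbitrary bounded data,
$\|A(T)\|_{l^\infty}\le C(1+T)^{1/2}$ by \cite{DSS}, so $T_*$ may be of order
$|\log\mu|^{1/2}$.
\end{remark}

The exponent $\gamma(p)$ and the logarithmic time scale are optimal.

\begin{theorem}\label{thm-sharp}
Fix $l\in\mathbb N$. The following statements hold for all small $\varepsilon$,
with constants independent of $\varepsilon$.
\begin{itemize}
\item[(a)] If $A_n(0)=\delta_{n,0}$ and $\mathcal E(0)=0$, then
$\|\mathcal E(t)\|_{\cH^1_\infty}\ge c\mu^{3/2}$ at some $t\le C$.
\item[(b)] Let $6<p\le\infty$. There is a finitely supported $A(0)$ with
$\|A(0)\|_{l^p}\le1$ such that, if $\mathcal E(0)=0$, then
\[
\|\mathcal E(1/\mu)\|_{\cH^1_\infty}\ge\mu^{1+3/p}|\log\mu|^{-C}.
\]
\item[(c)] For some $M$, there are data satisfying (\ref{data}) with $p=1$ for
which $\|\mathcal E(t)\|_{\cH^1_\infty}\ge c\mu^{1/2}$ at some
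$t\le C\mu^{-1}|\log\mu|$.
\end{itemize}
\end{theorem}

For $p>6$, a power of $|\log\mu|$ remains between the upper and lower bounds,
and we do not determine it.

The last theorem goes beyond logarithmic times for solutions of finite mass.
Let $\delta=\varepsilon^3$ if $2l^2$ is a sum of squares of two distinct
positive integers, which first happens for $l=5$. Otherwise let $\delta=1$.

\begin{theorem}\label{thm-long}
Assume (\ref{data}) with $p=2$, and put
$\Phi(T)=\mu^{-1/2}e^{i\omega t}W^*\phi(t)$. For small $\varepsilon$ and
$0\le t\le c\delta\mu^{-2}$,
\begin{equation}\label{long}
\|(1-\Pi)\phi(t)\|_{\cH^1}\le C\mu^{3/2},\qquad
\big\|i\dot\Phi-\alpha D\Phi-\sigma\beta|\Phi|^2\Phi\big\|_{l^2}\le C\mu .
\end{equation}
Suppose in addition that, for some $r\ge0$, the propagator of (\ref{DNLS})
linearized at $A$ has $l^2$ norm at most $M(1+T-S)^r$ from time $S$ to time
$T$, for all $0\le S\le T$. Then
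\begin{equation}\label{poly}
\|\mathcal E(t)\|_{\cH^1}\le C\mu^{3/2}(1+\mu t)^{r+1}
\qquad\text{for }0\le\mu t\le c\mu^{-1/(2r+2)} .
\end{equation}
\end{theorem}

\section{Bounds on the remainder terms}

We first construct a space of non-decaying functions on which
$S(t)=e^{-it\cL}$ stays bounded for times $O(1/\mu)$. For $y\in\R$, let
\[
\rho_y(x)=\big(1+\mu^2(x-y)^2\big)^{1/2}.
\]
Then $|\rho_y'|\le\mu$ and $\rho_y(x)\le(1+|x-x'|)\rho_y(x')$. Since $V\ge0$,
the Green function of $1+L$ lies between $0$ and $\frac12e^{-|x-x'|}$. Hence
$(1+L)^{-1}$ is uniformly bounded on $\rho_yL^2$. Let $Y_y$ be its range, with
the norm
\begin{equation}\label{Y}
\|u\|_{Y_y}=\|\rho_y^{-1}(1+L)u\|_{L^2}
\asymp\Big(\sum_n\rho_y(2\pi n)^{-2}|u|_{2,n}^2\Big)^{1/2}.
\end{equation}
The equivalence is uniform in $y$ and $\varepsilon$. Define $X_y=\cH^1+Y_y$ and
\[
\|u\|_{X_y}=\inf_{u=u_1+u_2}\big(\|u_1\|_{\cH^1}+\|u_2\|_{Y_y}\big),\qquad
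\|u\|_X=\sup_{y\in\R}\|u\|_{X_y}.
\]
The spaces $X_y$ coincide as sets and have equivalent norms. Each is isomorphic
to a separable Hilbert space, contains $\cH^1$ densely, and embeds continuously
in $H^1_{\rm loc}$. Let $X$ be the Banach space of those $u\in X_0$ with
$\|u\|_X<\infty$. Its norm is invariant under complex conjugation.

\begin{lemma}\label{lem-X}
The following estimates hold uniformly in $\varepsilon$.
\begin{itemize}
\item[(i)] $c\|u\|_{\cH^1_\infty}\le\|u\|_X\le\|u\|_{\cH^1}$, and
$\|u\|_X\le C\mu^{1/q-1/2}\|u\|_{\cH^2_q}$ for $2\le q\le\infty$.
\item[(ii)] $\|uv\|_X\le C\|u\|_X\|v\|_{\cH^2_\infty}$ and
$\|uv\|_X\le C\|u\|_X\|v\|_X$.
\item[(iii)] $S(t)$ extends to a strongly continuous group on each $X_y$, and
\[
\|S(t)u\|_{X_y}\le(1+2\mu|t|)\|u\|_{X_y}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $y=2\pi n$, formula (\ref{Y}) gives $|u|_{1,n}\le C\|u\|_{X_y}$. The
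bound by $\|u\|_{\cH^1}$ is immediate. The last estimate is H\"older's
inequality in (\ref{Y}), because the sequence $\rho_y(2\pi n)^{-1}$ has $l^s$
norm $O(\mu^{-1/s})$ for $2\le s\le\infty$.

(ii) By Lemma \ref{lem-cell}, multiplication by $v\in\cH^2_\infty$ is bounded
on both $\cH^1$ and $Y_y$. This proves the first estimate. For the second, fix
$y$ and split $u=u_1+u_2$ with $\|u_1\|_{\cH^1}+\|u_2\|_{Y_y}\le2\|u\|_X$. By
(i), the part $u_2=u-u_1$ also satisfies
$\|u_2\|_{\cH^1_\infty}\le C\|u\|_X$. Split $v$ in the same way and write
\[
uv=(u_1v+u_2v_1)+u_2v_2 .
\]
By (\ref{prod}), the term in parentheses is $O(\|u\|_X\|v\|_X)$ in $\cH^1$, and
\[
\|u_2v_2\|_{Y_y}\le C\big(\|u_2\|_{Y_y}\|v_2\|_{\cH^1_\infty}
+\|u_2\|_{\cH^1_\infty}\|v_2\|_{Y_y}\big)\le C\|u\|_X\|v\|_X .
\]

(iii) Let $\Sigma=\cH^1\cap\rho_y^{-1}L^2$, with
$\|f\|_\Sigma=\max\{\|f\|_{\cH^1},\|\rho_yf\|_{L^2}\}$. Its dual is the sum
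$(\cH^1)^*+\rho_yL^2$ with the infimum norm, which is the isometric image of
$X_y$ under $1+L$. Thus
\begin{equation}\label{dual}
\|u\|_{X_y}=\sup\{|\langle(1+L)u,f\rangle|:\|f\|_\Sigma\le1\}.
\end{equation}
For $f(t)=S(t)f$, the $\cH^1$ norm is constant, and
\[
\Big|\frac d{dt}\|\rho_yf\|_{L^2}^2\Big|
=4\Big|\mathrm{Im}\int\rho_y\rho_y'f_x\bar f\,dx\Big|
\le4\mu\|f\|_{\cH^1}\|\rho_yf\|_{L^2}.
\]
To justify this, replace $\rho_y$ by $\min\{\rho_y,R\}$, integrate in time, and
let $R\to\infty$. We obtain $\|S(t)f\|_\Sigma\le(1+2\mu|t|)\|f\|_\Sigma$. Since
$S(t)$ commutes with $L$, formula (\ref{dual}) gives the stated bound for
$u\in\cH^1$. The extension and its strong continuity follow by density.
\end{proof}

We look for a solution of (\ref{GPu}) in the form $u=U+\psi$, where
\begin{equation}\label{duhamel}
\psi(t)=S(t)\psi_0-i\int_0^tS(t-s)
\big\{\mu\big[\cN(U+\psi)-\cN(U)\big]+\Res\big\}(s)\,ds .
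\end{equation}

\begin{lemma}\label{lem-fix}
Let $\|A(0)\|_{l^\infty}\le M$ and $\|\psi_0\|_X\le C_0\mu^{1/2}$. If
$\Gamma(T_*)\le c|\log\mu|$ with $c$ small, then (\ref{duhamel}) has a solution
$\psi\in C([0,T_*/\mu],X_0)$ with
\begin{equation}\label{psi}
\|\psi(t)\|_X\le2\big(\|\psi_0\|_X+\mu^{3/2}\big)e^{C\Gamma(\mu t)} .
\end{equation}
If $\|A(0)\|_{l^2}\le M$, the statement also holds with $\cH^1$ in place of $X$
and $X_0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem-res} and \ref{lem-X}(i), for small $c$ we have
\[
\|U\|_{\cH^2_\infty}\le C(1+\|A\|_{l^\infty}),\qquad
\|\Res\|_X\le C\mu^{5/2}e^{C\Gamma}.
\]
By Lemma \ref{lem-X}(ii),
\begin{equation}\label{lip}
\|\cN(U+\psi)-\cN(U+\tilde\psi)\|_X\le
C\big(\|U\|_{\cH^2_\infty}+\|\psi\|_X+\|\tilde\psi\|_X\big)^2\|\psi-\tilde\psi\|_X .
\end{equation}
On the unit ball of $X$, this Lipschitz constant is at most $C\dot\Gamma(T)$.

Put $\varrho=\|\psi_0\|_X+\mu^{3/2}$. For a large constant $K$, consider the
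complete metric space of all $\psi\in C([0,T_*/\mu],X_0)$ with
\[
\|\psi\|_*:=\sup_te^{-K\Gamma(\mu t)}\|\psi(t)\|_X\le2\varrho .
\]
Once $K$ is fixed, we reduce $c$ so that $2\varrho e^{K\Gamma(T_*)}\le1$. For
such $\psi$, the expression in braces in (\ref{duhamel}) is bounded in $X$ and
continuous in $L^2_{\rm loc}$. It is therefore weakly continuous, and hence
Bochner integrable, in $X_0$. So the right side of (\ref{duhamel}) is
continuous in $X_0$.

We estimate it in each $X_y$, using Lemma \ref{lem-X}(iii) and
$\dot\Gamma\ge1$. Since
\[
\int_0^Te^{2(T-S)}\dot\Gamma(S)e^{K\Gamma(S)}\,dS\le\frac{e^{K\Gamma(T)}}{K-2},
\]
the map is Lipschitz in $\|\cdot\|_*$ with constant $C/(K-2)$. The image of $0$
has norm at most $\|\psi_0\|_X+C\mu^{3/2}/(K-2)$. For large $K$, the map is
thus a contraction of our space into itself.

The proof in $\cH^1$ is the same. There $S(t)$ is an isometry, and we use
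Lemma \ref{lem-res} with $q=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Existence and parts (a), (c).} The initial value of the remainder is
\begin{equation}\label{psi0}
\psi_0=\big(u(0)-WA(0)\big)-\mu Z(0)-\mu^2U_2(0).
\end{equation}
By Lemma \ref{lem-X}(i), the first term is $O(\mu)$ in $X$ and the last is
$O(\mu^{3/2})$. Let $q=\max\{2,p/3\}$. Since $\cN$ is cubic and $3q\ge p$,
\[
\|Z(0)\|_{\cH^2_q}\le C\|WA(0)\|_{\cH^2_{3q}}^3\le CM^3 .
\]
Consequently,
\[
\|\psi_0\|_X\le C\mu^{1/2+1/q}=C\mu^{\gamma(p)-1/2}.
\]
Lemma \ref{lem-fix} now provides $\psi$. By density of $\cH^1$, the extended
group solves the linear equation in distributions, so $u=U+\psi$ is a solution
of (\ref{GPu}). Since
\[
\mu^{-1/2}\mathcal E=\mu U_1+\mu^2U_2+\psi,
\]
estimate (\ref{main}) follows from (\ref{psi}) and Lemma \ref{lem-res}. If
$p\le2$, then $\|\psi_0\|_{\cH^1}\le C\mu$, and we use the $\cH^1$ version of
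Lemma \ref{lem-fix}. Under the hypothesis of (c), the first two terms in
(\ref{psi0}) together are $O(\mu)$ in $\cH^1$. Then $\|\psi_0\|_X\le C\mu$ for
every $p$, which proves (c).

\emph{Uniqueness.} Let $d$ be the difference of two solutions with the same
data, and let $\chi=e^{-|x|/R}$ with $R\ge1$. Then $\chi d$ is bounded in $H^1$
and $\chi d_t$ is bounded in $H^{-1}$. With constants that depend on the
solutions but not on $R$,
\[
\frac d{dt}\|\chi d\|_{L^2}^2
\le C\|\chi d\|_{L^2}^2+\frac4R\|\chi d\|_{L^2}\|\chi d_x\|_{L^2}
\le C\|\chi d\|_{L^2}^2+\frac CR,
\]
because $\|\chi d_x\|_{L^2}^2\le CR$. Gronwall's inequality and the limit
$R\to\infty$ give $d=0$.

\emph{Part (b).} Put $E=W^*u-A$ and $u_\perp=(1-\Pi)u$, so that
$u-U_0=WE+u_\perp$. By (a), this difference is $O(\mu^{1/2}e^{C\Gamma})$ in
$L^\infty$, so its square is $O(\mu e^{C\Gamma})$. Applying $W^*$ to
(\ref{GPu}) and using (\ref{ident}), we obtain in $l^\infty$
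\begin{equation}\label{E}
i\dot E=\alpha DE+W^*\cN'(U_0)WE+W^*\cN'(U_0)u_\perp+O(\mu e^{C\Gamma}).
\end{equation}
Applying $G$ to (\ref{GPu}) gives $u_\perp=\mu\,\partial_T(iGu)-\mu G\cN(u)$.
Hence
\[
W^*\cN'(U_0)u_\perp=\mu\,\partial_T\big[W^*\cN'(U_0)(iGu)\big]+O(\mu e^{C\Gamma}),
\]
and the expression in brackets is $O(e^{C\Gamma})$. We integrate (\ref{E}) and
use $\|E(0)\|_{l^\infty}\le C\mu$ to get
\[
\|E(T)\|_{l^\infty}\le C\mu e^{C\Gamma(T)}
+C\int_0^T\dot\Gamma(S)\|E(S)\|_{l^\infty}\,dS .
\]
Gronwall's inequality proves (b).
\end{proof}

\section{Lower bounds on the remainder terms}

Let $g_n=G(w_n^3)$. If $\mathcal E(0)=0$, then (\ref{diag}) and (\ref{psi0})
give
\begin{equation}\label{source}
\psi_0=\sigma\mu\sum_n|A_n(0)|^2A_n(0)\,g_n+O(\mu^2)\quad\text{in }\cH^2_\infty .
\end{equation}
So each occupied well emits a wave $S(t)g_n$. We show that these waves can add
up coherently. The powers of $\varepsilon$ below are not optimized.

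\begin{lemma}\label{lem-focus}
Let $t=1/\mu$ and $N=\lceil\varepsilon^{-57}t\rceil$. There are real numbers
$\theta_n$ such that
\[
\Big\|S(t)\sum_{|n|\le N}e^{i\theta_n}g_n\Big\|_{\cH^0_\infty}\ge\varepsilon^{101}t^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a band of almost free waves.} The Bloch transform
\[
\tilde f(x;k)=\sum_nf(x+2\pi n)e^{-ik(x+2\pi n)},\qquad0<k<1,
\]
is unitary. It takes $L$ to the operators $L(k)=(-i\partial_x+k)^2+V$ on
$L^2(\R/2\pi\Z)$. Let $j=\lceil\varepsilon^{-6}\rceil$ and $\xi=j+k$. For
complex $k$ with $|k-\frac14|<\frac18$, the operator $L(k)-V$ is normal. Its
eigenvalue $\xi^2$ is at distance at least $j/4$ from the other eigenvalues
$(m+k)^2$, $m\in\Z\setminus\{j\}$.

Since $\|V\|_{L^\infty}/j\le\varepsilon^4$, analytic perturbation theory
provides a simple eigenvalue
\[
\lambda(k)=\xi^2+\frac a{2\pi\varepsilon^2}+O(\varepsilon^2)
\]
of $L(k)$. Its projection $P(k)$ is analytic and lies within
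$O(\varepsilon^4)$ of the projection onto $e^{ijx}$. By Cauchy's estimates,
\begin{equation}\label{disp}
\lambda''(k)\ge1,\qquad|\lambda'(k)|\le Cj,\qquad\|P'(k)\|\le C
\qquad\text{on }J=[\tfrac3{16},\tfrac5{16}].
\end{equation}

For $k\in J$, the corresponding Bloch function, normalized on $(0,2\pi)$, can
be written as $\Psi=(2\pi)^{-1/2}e^{i\xi x}+d$ with
$\|d\|_{L^2(0,2\pi)}\le C\varepsilon^4$. The equation $L\Psi=\lambda\Psi$ gives
$\|d''\|_{L^2(0,2\pi)}\le Cj^2\varepsilon^4$. By interpolation,
\begin{equation}\label{dd}
\|d\|_{L^\infty}\le Cj^{1/2}\varepsilon^4\le C\varepsilon,\qquad
\|d'\|_{L^\infty}\le Cj^{3/2}\varepsilon^4\le Cj\varepsilon .
\end{equation}

\emph{Step 2: the component of $v=w_0^3$ in this band.} We have
$\|P(k)\tilde v(k)\|=|\langle v,\Psi\rangle|$. Put
\[
F=Lv=-6w_0(w_0')^2-2Vw_0^3+3w_0^2Lw_0 .
\]
This function is smooth except at the jump points of $V$, where its jump is
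$[F]=-2[V]w_0^3$. By (\ref{cell}) and Proposition \ref{prop-wannier}(i), away
from these points we have $V|F|+|F'|+|F''|\le C\varepsilon^{-4}s_n$ on $I_n$,
with $\sum_ns_n\le C$. Integration by parts gives
\[
\lambda^2\langle v,\Psi\rangle=\langle F,L\Psi\rangle
=\sum_{\rm jumps}[F]\,\overline{\Psi'}+O(\varepsilon^{-4}).
\]
By (\ref{cell}), $[F]=O(\varepsilon)$ at $a$ and $2\pi$. By Proposition
\ref{prop-wannier}(iv), the other jumps contribute
$O(j\varepsilon^{-2}\mu^3)$. Using (\ref{dd}), we find
\[
\lambda^2|\langle v,\Psi\rangle|
=\frac{2\xi}{\sqrt{2\pi}\,\varepsilon^2}
\big|w_0(a)^3e^{i\xi b}-w_0(2\pi)^3\big|+O(j\varepsilon^2).
\]
Let $J'$ be the middle half of $J$. The functions $1$ and $e^{ikb}$ are
linearly independent in $L^2(J')$, and $|w_0(2\pi)|\ge c\varepsilon$. So the
right side has norm at least $cj\varepsilon$ in $L^2(J')$. Since
$\lambda\asymp j^2$,
\begin{equation}\label{mass}
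\int_{J'}\|P(k)\tilde v(k)\|^2\,dk\ge c\varepsilon^2j^{-6}\ge c\varepsilon^{38}.
\end{equation}

\emph{Step 3: focusing.} Fix a smooth $\chi\ge0$, supported inside $J$ and
equal to $1$ on $J'$. Define $f$ by $\tilde f(k)=\chi(k)P(k)\tilde v(k)$. By
Proposition \ref{prop-wannier}(i), $\tilde v$ and $\partial_k\tilde v$ are
uniformly bounded in $L^2(0,2\pi)$. Hence $\|(1+|x|)f\|_{L^2}\le C$, and so
$\|f\|_{\cH^0_1}\le C$. Next,
\[
c_n:=\langle S(t)g_n,f\rangle
=e^{i\omega t}\int_Je^{-it\lambda(k)-2\pi ink}\,m(k)\,dk,\qquad
m=\frac{\chi\|P\tilde v\|^2}{\lambda-\omega}.
\]
By (\ref{disp}) and (\ref{mass}), $\|m\|_{C^1}\le C$ and
$\|m\|_{L^2}\ge\|m\|_{L^1}\ge c\varepsilon^{50}$. Van der Corput's lemma and
Parseval's identity yield
\[
|c_n|\le Ct^{-1/2},\qquad\sum_n|c_n|^2\ge c\varepsilon^{100},\qquad
\sum_nn^2|c_n|^2\le Cj^2t^2 .
\]
The last bound gives $\sum_{|n|>N}|c_n|^2\le C\varepsilon^{102}$. Therefore
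\[
\sum_{|n|\le N}|c_n|\ge ct^{1/2}\sum_{|n|\le N}|c_n|^2\ge c\varepsilon^{100}t^{1/2}.
\]
Choose $\theta_n$ so that $e^{i\theta_n}c_n=|c_n|$, and pair the sum in the
statement with $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
(a) Here $Z(0)=-\sigma g_0$. For bounded $t$ we have
$U_1(\mu t)=Z(0)+O(\mu)$, and (\ref{duhamel}) gives
$\psi(t)=-\mu S(t)Z(0)+O(\mu^2)$ in $\cH^1$. Thus
\[
\mu^{-1/2}\mathcal E(t)=\sigma\mu\big(S(t)-1\big)g_0+O(\mu^2)\quad\text{in }\cH^1 .
\]
Let $\breve w$ be the Wannier function $w_0$ of the band $3l$, and let
$\Omega=\hat\omega_{3l,0}-\omega\asymp1$. Then
$\cL\breve w=\Omega\breve w+O(\mu)$ in $L^2$ and
$\|\breve w\|_{\cH^0_1}\le C$. By Proposition \ref{prop-wannier}(iii) and the
identity $4\sin^3\theta=3\sin\theta-\sin3\theta$,
\[
\Omega\langle g_0,\breve w\rangle=\langle w_0^3,\breve w\rangle+O(\mu)\to-\frac1{2b}.
\]
At $t=\pi/\Omega$ we get
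$|\langle\mathcal E(t),\breve w\rangle|\ge c\mu^{3/2}$, which proves (a).

(b) Take $N$ and $\theta_n$ from Lemma \ref{lem-focus}, and let
$\eta=\varepsilon^{58}\mu^{1/p}$. Put $A_n(0)=\eta e^{i\theta_n}$ for
$|n|\le N$, and $A_n(0)=0$ otherwise. Then $\|A(0)\|_{l^p}\le1$. For
$0\le\mu t\le1$ we have $\|U\|_{\cH^2_\infty}\le C\eta$. By (\ref{source}),
Lemma \ref{lem-X}(i) and (\ref{psi}),
\[
\|\psi(t)\|_X\le C(\mu^{1/2}\eta^3+\mu^{3/2}).
\]
Inserting these bounds into (\ref{duhamel}) and (\ref{lip}) gives
\[
\|\psi(t)-S(t)\psi_0\|_X\le C(\mu^{1/2}\eta^5+\mu^{3/2}).
\]
Since $U-U_0=O(\mu)$, it follows that, in $\cH^1_\infty$,
\[
\mu^{-1/2}\mathcal E(t)=\sigma\mu\eta^3S(t)\sum_{|n|\le N}e^{i\theta_n}g_n
+O(\mu^{1/2}\eta^5+\mu).
\]
At $t=1/\mu$, Lemma \ref{lem-focus} yields
\[
\mu^{-1/2}\|\mathcal E(t)\|_{\cH^1_\infty}
\ge\mu^{1/2}\eta^3\big(\varepsilon^{101}-C\eta^2\big)-C\mu
\ge\tfrac12\varepsilon^{275}\mu^{1/2+3/p}.
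\]
The last step uses $p>6$. Since $|\log\mu|\sim a/\varepsilon$, this proves (b).

(c) The coefficients $\alpha$ and $\beta$ have nonzero limits. We may rescale
$A$ and $T$ by factors bounded above and below, and if necessary conjugate and
multiply $A_n$ by $(-1)^n$. This reduces (\ref{DNLS}) to
$i\dot Q=-DQ-|Q|^2Q$.

We use the following result of \cite{PKF}. For large $\Omega$, this equation
has an exponentially localized solution $e^{i\Omega T}Q_*$, concentrated in
phase on two adjacent sites, whose linearization in the rotating frame has a
positive eigenvalue. Fix such an $\Omega$. In that frame, $Q_*$ is an
equilibrium of a polynomial vector field on $l^1$. Its linearization is a
compact perturbation of an operator with imaginary spectrum, and the
eigenvector decays exponentially. The unstable manifold theorem thus gives an
orbit, different from $Q_*$, that tends to $Q_*$ in $l^1$ exponentially as
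$T\to-\infty$.

After a shift in time, we obtain two solutions $A,\tilde A$ of (\ref{DNLS})
with uniformly bounded data in $l^1$ such that
\[
\|A(0)-\tilde A(0)\|_{l^1}\le\mu,\qquad
\|A(T_1)-\tilde A(T_1)\|_{l^\infty}\ge c
\]
for some $T_1\le C|\log\mu|$. The GP solution with $\phi(0)=\mu^{1/2}WA(0)$ is
global in $\cH^1$, and it satisfies (\ref{data}) for both $A$ and $\tilde A$.
The two errors at $t=T_1/\mu$ differ by $\mu^{1/2}W(A-\tilde A)(T_1)$. Since
$W^*W=1$, one of them has norm at least $c\mu^{1/2}$ in $\cH^1_\infty$.
\end{proof}

\section{Bounds on longer time intervals}

We now prove Theorem \ref{thm-long}. As in \cite{BS}, we measure the distance
from a deformed copy of the band subspace. For $l>1$, the energy of this
distance is indefinite. We supplement it by almost conserved masses of the
lower bands, which requires a non-resonance estimate.

For $j<l$, let $\Pi_j$ be the spectral projection of the $j$-th band, and put
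$\Omega_j=\hat\omega_{j,0}-\omega$.

\begin{lemma}\label{lem-detune}
For $j<l$, we have $\|(\cL+\Omega_j)^{-1}\|_{L^2\to L^2}\le C/\delta$.
\end{lemma}

\begin{proof}
Only the bands with $m\le2l$ can come close to the energy $\omega-\Omega_j$,
and they have width $O(\mu)$. By (\ref{levels}),
\[
\hat\omega_{m,0}+\hat\omega_{j,0}-2\omega
=\frac{\pi^2(m^2+j^2-2l^2)}{(b+2\varepsilon)^2}
-\frac{2\pi^4}{3b^5}(m^4+j^4-2l^4)\,\varepsilon^3+O(\varepsilon^4).
\]
If the first term vanishes, then $m\ne j$ and $\delta=\varepsilon^3$. In that
case $m^4+j^4-2l^4=(m^2-j^2)^2/2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-long}]
The solution $u$ is global in $\cH^1$, and conservation of mass bounds
$\Phi=W^*u$ in $l^2$. Write $v=W\Phi$ and $u_\perp=u-v$. Let $K>M$ be a
constant to be chosen, and consider an interval $[0,t_1]$ on which
$\|u_\perp\|_{\cH^1}\le K\mu$. In this proof, $O$-terms may depend on $K$,
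whereas $C$ does not.

By (\ref{ident}),
\begin{equation}\label{Phi}
i\dot\Phi=f(\Phi)+O(\mu)\quad\text{in }l^2,\qquad
f(\Phi)=\alpha D\Phi+\sigma\beta|\Phi|^2\Phi .
\end{equation}
Define the polynomial maps
\[
Z_1(\Phi)=-G\cN(W\Phi),\qquad
Z_2(\Phi)=G\big(iZ_1'(\Phi)[-if(\Phi)]-\cN'(W\Phi)Z_1(\Phi)\big)
\]
from $l^2$ to $\cH^2_2$, and let
$\zeta=u_\perp-\mu Z_1(\Phi)-\mu^2Z_2(\Phi)$. Then $\Pi\zeta=0$,
$\zeta=O(\mu)$ in $\cH^1$, and $\|\zeta(0)\|_{\cH^1}\le C\mu$. Substituting
into $i\partial_tu_\perp=\cL u_\perp+\mu(1-\Pi)\cN(v+u_\perp)$ and using
(\ref{Phi}), we find
\begin{equation}\label{zeta}
i\zeta_t=\cL\zeta+\mu(1-\Pi)\cN'(v)\zeta+F,\qquad\|F\|_{\cH^1}=O(\mu^3).
\end{equation}
Note also that $v_t=O(\mu)$ in $\cH^2_2$.

\emph{The energy.} The operator $\cN'(v)$ is symmetric for
$\mathrm{Re}\langle\cdot,\cdot\rangle$. Hence in the derivative of
\[
\mathcal Q=\langle\cL\zeta,\zeta\rangle+\mu\,\mathrm{Re}\langle\cN'(v)\zeta,\zeta\rangle
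\]
only the terms containing $F$ or $v_t$ survive. This gives
\begin{equation}\label{Q}
\mathcal Q(t)=\mathcal Q(0)+O(\mu^4t).
\end{equation}

\emph{The lower bands.} Let $\zeta_j=\Pi_j\zeta$ for $j<l$. By (\ref{zeta}),
\[
\frac d{dt}\|\zeta_j\|_{L^2}^2
=2\sigma\mu\,\mathrm{Im}\Big(2\big\langle|v|^2(\zeta-\zeta_j),\zeta_j\big\rangle
-\int\bar v^2\zeta\zeta_j\,dx\Big)+O(\mu^4).
\]
Both terms in parentheses are time derivatives up to small errors. Indeed, put
\[
y_1=(\cL-\Omega_j)^{-1}(1-\Pi_j)\zeta=O(\mu),\qquad
y_2=(\cL+\Omega_j)^{-1}\zeta=O(\mu/\delta)
\]
in $L^2$. By (\ref{zeta}), Proposition \ref{prop-band} and Lemma
\ref{lem-detune}, we have in $L^2$
\[
i\partial_t\zeta_j=\Omega_j\zeta_j+O(\mu^2),\qquad
i\partial_ty_1=\cL y_1+O(\mu^2),\qquad
i\partial_ty_2=\cL y_2+O(\mu^2/\delta).
\]
It follows that
\begin{align*}
i\frac d{dt}\big\langle|v|^2y_1,\zeta_j\big\rangle
&=\big\langle|v|^2(\zeta-\zeta_j),\zeta_j\big\rangle+O(\mu^3),\\
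i\frac d{dt}\int\bar v^2y_2\zeta_j\,dx
&=\int\bar v^2\zeta\zeta_j\,dx+O(\mu^3/\delta).
\end{align*}
Integration in time yields
\begin{equation}\label{low}
\|\zeta_j(t)\|_{L^2}^2=\|\zeta_j(0)\|_{L^2}^2+O\big(\mu^3/\delta+\mu^4t/\delta\big).
\end{equation}

\emph{Conclusion.} Since $\Pi\zeta=0$, the spectral gap above the $l$-th band
gives
\[
\|\zeta\|_{\cH^1}^2\le C\Big(|\mathcal Q|+\sum_{j<l}\|\zeta_j\|_{L^2}^2\Big).
\]
By (\ref{Q}) and (\ref{low}),
\[
\|u_\perp(t)\|_{\cH^1}^2\le C_1\mu^2+O\big(\mu^3/\delta+\mu^4t/\delta\big),
\]
where $C_1\ge M^2$ is independent of $K$. Take $K^2=4C_1$. For small $c$ and
$\varepsilon$, the right side is at most $K^2\mu^2/2$ when
$t\le c\delta\mu^{-2}$. By continuity, the bound $\|u_\perp\|_{\cH^1}\le K\mu$
persists on this whole interval. Together with (\ref{Phi}), this proves
(\ref{long}).

Finally, let $e(T)=\sup_{S\le T}\|\Phi(S)-A(S)\|_{l^2}$. We have
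$e(0)\le M\mu$. Duhamel's formula for the linearized DNLS equation and
(\ref{long}) give
\[
e(T)\le C(1+T)^{r+1}\big(\mu+e(T)^2\big).
\]
By continuity, $e(T)\le2C\mu(1+T)^{r+1}$ as long as
$4C^2\mu(1+T)^{2r+2}<1$. This range lies inside the interval of (\ref{long}).
Since $\mu^{-1/2}\mathcal E=W(\Phi-A)+u_\perp$, we obtain (\ref{poly}).
\end{proof}

\end{document}
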